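\documentclass{article}
\title{Finitary isomorphism for Markov chains via the last-exit identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
A mixing Markov chain on a countable set is finitarily isomorphic to an IID process whenever its return times have exponential tails. This was proved by Rudolph for finite entropy and by Spinka in general. We give a simpler proof, in which the markers needed for the Keane--Smorodinsky method come from one explicit formula and the return time does not have to be regularized.
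\end{abstract}

\section{Introduction}

Throughout, a \textbf{process} is a stationary sequence $X=(X_n)_{n\in\Z}$ with values in a countable set. A \textbf{factor} of $X$ is a process $F(X)$, where $F$ is measurable and commutes with the shift. It is \textbf{finitary} if, almost surely, some finite window $(X_{-n},\dots,X_n)$ determines $F(X)_0$. Processes $X$ and $Y$ are \textbf{finitarily isomorphic}, written $X\cong Y$, if $Y$ has the law of $F(X)$ for a finitary $F$ which, up to null sets, has a finitary inverse. This is an equivalence relation, and it is preserved when the same independent process is adjoined to both sides.

A state $s$ with $\P(X_0=s)>0$ is a \textbf{renewal state} if conditioning on $X_0=s$ makes $X_{<0}$ and $X_{>0}$ independent. In a Markov chain, all states have this property. The \textbf{return time} of $s$ is $\min\{n\ge1: X_n=s\}$, under the same conditioning. A random variable $T$ has \textbf{exponential tail} if $\P(T>n)$ decays at least exponentially in $n$, or equivalently, if $\E r^T<\infty$ for some $r>1$.

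\begin{thm}\label{thm:main}
Suppose that a countable-state mixing process $X$, of finite or infinite entropy, has a renewal state whose return time has exponential tail. Then there is an IID process finitarily isomorphic to $X$.
\end{thm}

\noindent\textbf{Background and discussion.}
Keane and Smorodinsky developed the marker-filler method to classify finite-state IID processes~\cite{KS1} and finite-state mixing Markov chains~\cite{KS2} up to finitary isomorphism. Rudolph~\cite{R2} obtained the finite-entropy case of Theorem~\ref{thm:main} from his characterization of finitarily Bernoulli processes~\cite{R1}. The theorem as stated is due to Spinka~\cite{S2}, whose proof is the simplest earlier one that we know. The tail assumption cannot be dropped; see~\cite[Proposition~3]{AS}.

The marker-filler method gives a finitary isomorphism between two processes of equal entropy, provided that they regenerate at random sets of times, called markers, which have the same law. As in~\cite{S2}, we take this from a theorem of Meyerovitch and Spinka~\cite{MS}. Apart from textbook facts about entropy, it is the only result that we quote. It holds whatever the tail of the return time, and it leaves the markers in place. The task in proving Theorem~\ref{thm:main} is therefore to get from the markers of $X$ to those of an IID process.

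In~\cite{S2} this takes two constructions and four applications of the marker-filler method. The first construction replaces the return time by one satisfying $\P(T=n)\sim Ce^{-cn}$, using an analytic lemma of Angel and Spinka~\cite{AS} on geometric sums. The second uses the resulting bounds on $\P(T=n\mid T\ge n)$ to build an event, depending on a window of fixed length, which is independent of the time since the last renewal. Each goes through an intermediate process with two compatible renewal states.

We let the length of the window be random. If this length is a constant plus the stationary delay of the renewal process, then the windows occur exactly as a word $0\cdots01$ does in an IID process. The verification is the one-line computation~\eqref{eq:key}, which is an instance of the last-exit identity of renewal theory. Exponential tails are needed only to normalize the weights~\eqref{eq:W}. The regularization step, the analytic lemma, the hazard-rate bounds and the intermediate processes with two renewal states all disappear, and the marker-filler method is applied twice.

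The rest of the plan is borrowed. Aiming for the law of a word in an IID process goes back to~\cite{KS2,AdJR}. Passing to a rare word, so as to leave room for independent noise of small entropy, is taken from~\cite{S2}. Our markers are a discrete form of the finitarily-regenerative point processes of~\cite{S1}, where the contents of the excursions are also traded for independent randomness.

\section{Proof}

We write $H$ for Shannon entropy and $h$ for Kolmogorov--Sinai entropy. Let $X$ be a mixing process and let $R$ be a $\{0,1\}$-valued finitary factor of $X$ with $0<\P(R_0=1)<1$. We call $R$ a \textbf{marker} for $X$ if $(X,R)_{\le0}$ and $(X,R)_{>0}$ are independent given $R_0=1$. Sites $n$ with $R_n=1$ are \textbf{marked}. The \textbf{gap} $T$ of $R$ is the first positive marked site, given $R_0=1$, and the \textbf{renewal sequence} of $R$ is
\[ u_n:=\P(R_n=1\mid R_0=1),\qquad n\ge0. \]
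Decomposing according to the last marked site $n-j$ in $[0,n]$ gives the \textbf{last-exit identity}
\begin{equation}\label{eq:last}
 \sum_{j=0}^n u_{n-j}\,\P(T>j)=1,\qquad n\ge0.
\end{equation}

The theorem rests on two propositions and a lemma. The first proposition is routine, the second contains the new construction, and the lemma is the form in which we use the marker-filler method.

\begin{prop}\label{prop:sparse}
A non-constant process $X$ as in Theorem~\ref{thm:main} has a marker $R$ with $h(R)<h(X)$ whose gap has exponential tail.
\end{prop}

\begin{prop}\label{prop:noise}
Let $R$ be a marker whose gap has exponential tail, and let $\delta>0$. There is an IID process $W$, independent of $R$, such that $H(W_0)<\delta$ and $(R,W)$ is finitarily isomorphic to an IID process.
\end{prop}

\begin{lemma}\label{lem:filler}
Let $X$ and $Y$ be mixing processes having markers with the same renewal sequence. If $h(Y)$ is finite and at most $h(X)$, then $X\cong(Y,Z)$ for some IID process $Z$ independent of $Y$.
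\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A constant process is IID, so assume that $X$ is not constant. Take $R$ from Proposition~\ref{prop:sparse}, and then $W$ from Proposition~\ref{prop:noise} with $h(R)+H(W_0)<h(X)$. Since $R$ is a marker for both $X$ and $(R,W)$, Lemma~\ref{lem:filler} gives $X\cong(R,W,Z)$, where $Z$ is IID and independent of $(R,W)$. As $(R,W)$ is finitarily isomorphic to an IID process, so is $X$.
\end{proof}

We now state the quoted result. Let $X$ and $R$ be jointly stationary. Then $X$ is called \textbf{finitarily dependent relative to $R$} if the following two conditions hold.
\begin{itemize}
\item For each $m$, the conditional law of $X_{[-m,m]}$ given $R$ is almost surely determined by a finite window of~$R$.
\item There is an integer-valued finitary factor $K$ of $R$ such that, given $R$, the variables $X_A$ and $X_B$ are independent whenever $A,B\subset\Z$ satisfy $|a-b|>\max\{K_a,K_b\}$ for all $a\in A$ and $b\in B$.
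\end{itemize}

\begin{thm}[{\cite[Theorem~3.2]{MS}}]\label{thm:MS}
Let $R$ be an ergodic process which is almost surely not periodic. If the countable-valued processes $X$ and $X'$ are finitarily dependent relative to $R$, and $h(X\mid R)=h(X'\mid R)\in[0,\infty]$, then $(X,R)\cong(X',R)$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:filler}]
Let $R$ be the marker of $X$. By ergodicity, it cuts $X$ into finite blocks $X_{(t,t']}$, where $t<t'$ are consecutive marked sites. Let $\pi$ be the law of $X_{(0,T]}$ given $R_0=1$. Fix sites $t_0<\dots<t_m$ and words $b_i$ of length $t_i-t_{i-1}$. The marker property at $t_0,\dots,t_{m-1}$ gives
\[ \P\big(t_0,\dots,t_m\text{ are consecutive marked sites, with blocks }b_1,\dots,b_m\big)=\P(R_0=1)\,\pi(b_1)\cdots\pi(b_m). \]
Thus the blocks are IID given $R_0=1$, and $R$ is the stationary renewal process with gap $T$. Its law is determined by $(u_n)$, because~\eqref{eq:last} determines $\P(T>n)$ recursively. The formula also shows that, given $R$, the blocks are independent, each distributed as $\pi$ conditioned on its length. So $X$ is finitarily dependent relative to $R$, with $K_n$ the length of the block containing $n$.

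Choose $Z$ with $H(Z_0)=h(X)-h(Y)\in[0,\infty]$, and put $X':=(Y,Z)$. The marker of $Y$ is a marker for $X'$, and the previous paragraph applies to it. In particular it has the law of $R$, and we denote it by $R$ too. Being mixing and non-constant, $R$ is ergodic and almost surely not periodic. Moreover, $h(X\mid R)=h(X)-h(R)=h(X'\mid R)$. Since markers are finitary factors, Theorem~\ref{thm:MS} yields $X\cong(X,R)\cong(X',R)\cong X'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
The visits to the renewal state $s$ form a marker. Call its blocks excursions; given $X_0=s$, they are IID with some law $\pi$. Since $X$ is mixing and non-constant, it is not periodic, so $\pi$ is not a point mass. Abramov's formula~\cite{A} gives $h(X)=\P(X_0=s)H(\pi)>0$.

Fix an excursion $e$ with $0<\pi(e)<1$. Let $R_n$ indicate that the word $se^m$, consisting of $s$ followed by $m$ copies of $e$, ends at site $n$ of $X$. As $\P(R_0=1)=\P(X_0=s)\pi(e)^m$, we can fix $m$ so large that $h(R)\le H(R_0)<h(X)$. Now $R_{\le0}$ is a function of $X_{\le0}$. On the event $R_0=1$, we have $X_0=s$, and $R_{>0}$ is a function of $X_{>0}$ because the relevant letters of $X_{\le0}$ are known. Hence $R$ is a marker, and given $R_0=1$ the excursions after time $0$ are IID with law $\pi$.

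Group these excursions into consecutive batches of $m$. Any batch equal to $e^m$ ends at a site marked by $R$. Let $L$ be the length of the first batch and let $D$ be the event that it differs from $e^m$. Summing over the number $j$ of batches before the first one equal to $e^m$, we see that the gap $T$ of $R$ satisfies
\[ \E r^T\le r^{m|e|}\sum_{j\ge0}\big(\E[r^L\1_D]\big)^j,\qquad r>1. \]
As a sum of $m$ return times, $L$ has exponential tail. So $\E[r^L\1_D]\to1-\pi(e)^m<1$ as $r\downarrow1$, and the series converges for some $r>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Let $T$ and $(u_n)$ be the gap and renewal sequence of $R$. By mixing, $u_n\to\P(R_0=1)>0$, so there is a $k\ge1$ with $\inf_{\ell\ge k}u_\ell>0$. Let $W$ be IID and independent of $R$, with
\begin{equation}\label{eq:W}
 \P(W_0=0)=q\qquad\text{and}\qquad \P(W_0=\ell)=\eps\,\frac{\P(T>\ell-k)}{u_\ell\,q^{\ell-1}}\quad\text{for }\ell\ge k,
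\end{equation}
where $q<1$ is close to $1$ and $\eps=\eps(q)>0$ makes the total mass one. This is possible because, $T$ having exponential tail, there is a $q_0\in[\frac12,1)$ with
\[ C:=\sum_{\ell\ge k}\ell\,\frac{\P(T>\ell-k)}{u_\ell\,q_0^{\ell-1}}<\infty, \]
and then any $q\in[q_0,1)$ will do. From $\P(W_0=k)\le1-q$ we get
\begin{equation}\label{eq:eps}
 \eps\le(1-q)q^{k-1}.
\end{equation}
Thus $\E W_0\le C\eps\to0$ as $q\uparrow1$. Among laws on $\{0,1,\dots\}$ with a given mean, the geometric one has the largest entropy, so $H(W_0)\to0$ as well. Fix $q\in[q_0,1)$ with $H(W_0)<\delta$, and let $Y$ be the mixing process $(R,W)$.

We construct a second marker for $Y$. For $\ell\ge k$, call the interval $(n-\ell,n]$ a \textbf{tag} if
\[ R_{n-\ell}=R_n=1\qquad\text{and}\qquad (W_{n-\ell+1},\dots,W_n)=(0,\dots,0,\ell). \]
Let $M_n$ indicate that a tag ends at $n$. Such a tag must have length $W_n$, so $M_n$ is determined by $Y_{[n-W_n,n]}$. Hence $M$ is a finitary factor of $Y$, and $M_{\le0}$ is a function of $Y_{\le0}$. Also $0<\P(M_0=1)<1$, since tags of length $k$ have positive probability and $M_0\le R_0$.

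Condition on $M_0=1$. This event depends only on $Y_{\le0}$ and implies $R_0=1$. Therefore $Y_{>0}$ is independent of $Y_{\le0}$ and has the same law as it has given $R_0=1$. The event also implies $W_0\ne0$, so every tag ending at a site $n>0$ has length at most $n$, and $M_{>0}$ is a function of $Y_{>0}$. This shows that $M$ is a marker for $Y$. To find its renewal sequence, we sum over the length of the tag ending at $n\ge1$ and use~\eqref{eq:W}:
\begin{equation}\label{eq:key}
 \P(M_n=1\mid M_0=1)=\sum_{\ell=k}^n u_{n-\ell}\,u_\ell\,q^{\ell-1}\,\P(W_0=\ell)=\eps\sum_{\ell=k}^n u_{n-\ell}\,\P(T>\ell-k)=\eps\1_{\{n\ge k\}}.
\end{equation}
For $n<k$ the sums are empty, and for $n\ge k$ the last equality is~\eqref{eq:last} with $n-k$ in place of $n$.

It remains to find this renewal sequence in an IID process. By~\eqref{eq:eps} and continuity, there is a $p\in(0,1-q]$ with $p(1-p)^{k-1}=\eps$. Let $V$ be IID Bernoulli($p$). The sites at which the word $0^{k-1}1$ ends form a marker for $V$, whose renewal sequence is $\eps\1_{\{n\ge k\}}$ for $n\ge1$. Since $p\le1-q\le\frac12$,
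\[ h(V)\le H(\1_{\{W_0\ne0\}})\le H(W_0)\le h(Y). \]
Lemma~\ref{lem:filler} now gives $Y\cong(V,Z)$ with $Z$ IID and independent of $V$, and $(V,Z)$ is an IID process.
\end{proof}

\begin{thebibliography}{10}

\bibitem{A}
L.~M. Abramov.
\newblock The entropy of a derived automorphism.
\newblock {\em Doklady Akademii Nauk SSSR}, 128:647--650, 1959.

\bibitem{AdJR}
M.~A. Akcoglu, A.~del Junco, and M.~Rahe.
\newblock Finitary codes between {M}arkov processes.
\newblock {\em Zeitschrift f{\"u}r Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 47(3):305--314, 1979.

\bibitem{AS}
O.~Angel and Y.~Spinka.
\newblock Markov chains with exponential return times are finitary.
\newblock {\em Ergodic Theory and Dynamical Systems}, 41(10):2918--2926, 2021.

\bibitem{KS1}
M.~Keane and M.~Smorodinsky.
\newblock Bernoulli schemes of the same entropy are finitarily isomorphic.
\newblock {\em Annals of Mathematics}, 109(2):397--406, 1979.

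\bibitem{KS2}
M.~Keane and M.~Smorodinsky.
\newblock Finitary isomorphisms of irreducible {M}arkov shifts.
\newblock {\em Israel Journal of Mathematics}, 34(4):281--286, 1979.

\bibitem{MS}
T.~Meyerovitch and Y.~Spinka.
\newblock Entropy-efficient finitary codings.
\newblock {\em Journal of Modern Dynamics}, 20:1--49, 2024.

\bibitem{R1}
D.~J. Rudolph.
\newblock A characterization of those processes finitarily isomorphic to a {B}ernoulli shift.
\newblock In {\em Ergodic Theory and Dynamical Systems I}, pages 1--64. Springer, 1981.

\bibitem{R2}
D.~J. Rudolph.
\newblock A mixing {M}arkov chain with exponentially decaying return times is finitarily {B}ernoulli.
\newblock {\em Ergodic Theory and Dynamical Systems}, 2(1):85--97, 1982.

\bibitem{S1}
Y.~Spinka.
\newblock Finitary isomorphisms of renewal point processes and continuous-time regenerative processes.
\newblock arXiv:1912.03786, 2019.

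\bibitem{S2}
Y.~Spinka.
\newblock A new proof of finitary isomorphism for {M}arkov chains.
\newblock arXiv:2506.04069, 2025.

\end{thebibliography}

\end{document}
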